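\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\orb}{{\,{\rm orb}}}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Mirror symmetry on levels of Landau--Ginzburg orbifolds via the finite Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ebeling and Gusein-Zade showed that the orbifold Euler characteristics, zeta functions, and E-functions of Berglund--H\"ubsch--Henningson--Takahashi dual pairs are mirror symmetric on certain levels. We give one short proof for all three invariants. Two commuting permutations define a function on a finite abelian group, and the duality acts on this function as the Fourier transform. The argument needs only the parity condition, so it also proves their conjectures for all levels.
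\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The mirror construction of P.~Berglund, T.~H\"ubsch, and M.~Henningson \cite{BH1, BH2} assigns a dual pair $(\wt f,\wt G)$ to an invertible polynomial $f$ with a group $G$ of diagonal symmetries. Dual pairs have symmetric reduced orbifold Euler characteristics, zeta functions, and E-functions \cite{EG-MMJ, EG-PEMS, EGT}. Following a proposal of A.~Takahashi, one may add a group $S$ of permutations of the variables on both sides. The symmetries are then expected to survive if $S$ satisfies the parity condition (PC) of \cite{EG-IMRN}. For the Euler characteristic this was shown for loop polynomials in \cite{EG-PAMQ} and for cyclic $S$ in \cite{EG-SIGMA}. Mirror maps were found for some Fermat polynomials in \cite{BI}, and in \cite{CJMPW} under conditions which hold when $S$ has odd prime order.

In \cite{EG}, W.~Ebeling and S.~M.~Gusein-Zade split the three invariants according to the conjugacy classes $[\sigma]$ of $S$, called levels, and conjectured that under PC each level is symmetric by itself. They proved this for the Euler characteristic when the centralizer $C_S(\sigma)$ is cyclic, for the zeta function when $C_S(\sigma)=\langle\sigma\rangle$, and for the E-function when $\sigma=1$, with further restrictions on $f$ and $S$. The three proofs are different. They use a stratification of the Milnor fibre by tori, induction formulas, and monomial bases of Milnor algebras, and they build on the proofs in \cite{EG-SIGMA, EG-PEMS, EGT}.

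The aim of this paper is to replace them by a single identity, Proposition~\ref{prop:F}, in which neither $G$ nor the structure of $C_S(\sigma)$ appears. It gives the three symmetries on every level. We quote only the classification of invertible polynomials and the classical description of the cohomology of a Milnor fibre by differential forms. In particular, the abelian case is not assumed.

Several ideas are borrowed. Berglund and Henningson \cite{BH2, BH3} used the Fourier transform to compare elliptic genera for diagonal groups. The splitting according to commuting pairs of permutations is used in \cite{EG-SIGMA}. The passage from such a pair to its orbits is familiar from the theory of permutation orbifolds \cite{DMVV, Bantay}. What we add is the observation that this passage commutes with the Fourier transform.

Sections~\ref{sec:inv} and~\ref{sec:dual} recall the invariants and the duality. In Section~\ref{sec:levels} we state the theorem and deduce it from Proposition~\ref{prop:F}. The proposition is checked for one chain or loop without permutations in Section~\ref{sec:block}, and is reduced to that case in Section~\ref{sec:perm}. Section~\ref{sec:ex} revisits the example of \cite{EG}.

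\section{Orbifold invariants and traces}\label{sec:inv}

Put $\ee[\theta]=\exp 2\pi i\theta$. Let $f(x_1,\ldots,x_n)$ be quasihomogeneous of degree $1$ for positive rational weights $q_i$, with an isolated critical point at the origin. The monodromy of its Milnor fibre $V_f=\{f=1\}$ is $J=\diag(\ee[q_i])$. Let $\Gamma$ be a finite group of linear maps preserving $f$ and the weights. For $g\in\Gamma$, denote by $C(g)$ its centralizer, by $L_g\subset\CC^n$ its fixed subspace, and by $n_g$ the dimension of $L_g$. If the eigenvalues of $g$ are $\ee[\theta_i]$ with $0\le\theta_i<1$, set
$$
\age(g)=\sum_i\theta_i,\qquad
w(g)=\age(g)-\frac{n-n_g}{2}=\sum_{\theta_i\ne0}\Bigl(\theta_i-\frac12\Bigr).
$$

The restriction $f^g=f|_{L_g}$ also has an isolated critical point, because $df$ is a $g$-invariant covector at each point of $L_g$. Grade the space
$$
\Omega_g=\Omega^{n_g}(L_g)\big/df^g\wedge\Omega^{n_g-1}(L_g)=\bigoplus_{\ell\in\QQ}\Omega_{g,\ell}
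$$
by $\deg x_i=\deg dx_i=q_i$. (For $n_g=0$ it is $\CC$, in degree $0$.) The reduced cohomology of $V_{f^g}$ is concentrated in degree $n_g-1$. It is isomorphic to $\Omega_g$ as a representation of $\langle C(g),J\rangle$, and $\Omega_{g,\ell}$ corresponds to the Hodge component of bidegree $(n_g-\ell,\ell)$; see \cite{St, Wall}, and \cite{EGT} for the indexing.

Let $m_{g,\ell}=\dim\Omega_{g,\ell}^{C(g)}$. The {\em orbifold E-function} is the sum, over the conjugacy classes $[g]$ of $\Gamma$, of the terms
$$
E_g(t,\ol t)=(-1)^{n_g}\sum_\ell m_{g,\ell}\;
t^{\,n_g-\ell+\age(g)-\frac n2}\;\ol t^{\,\ell+\age(g)-\frac n2}.
$$
The {\em reduced orbifold Euler characteristic} is the sum of the numbers $\ol\chi_g=\chi(V_{f^g}/C(g))-1$. The {\em reduced orbifold zeta function} is the product of the functions $\ol\zeta_g(t)$ obtained from
$$
(1-t)^{-1}\prod_k\det\bigl(1-tJ^*\,|\,H^k_c(V_{f^g}/C(g))\bigr)^{(-1)^k}
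$$
by the substitution $t\mapsto\ee[-\age(g)]\,t$.

The operator $J^*$ acts on $\Omega_{g,\ell}$ as $\ee[\ell]$. Poincar\'e duality on $V_{f^g}$ inverts eigenvalues and preserves the parity of the cohomological degree. Hence, writing $E_g(1,\ol t)=\sum_s a_s\ol t^{\,s}$, we have
\begin{equation}\label{eq:spec}
\ol\zeta_g(t)=\prod_s\bigl(1-\ee[-s-\tfrac n2]\,t\bigr)^{-a_s},\qquad
\ol\chi_g=-\sum_s a_s .
\end{equation}

We shall work with the variables $u=t\ol t$ and $y=\ol t/t$, which are interchanged by $t\mapsto t^{-1}$. Let $Y=\diag(y^{q_i})$. For commuting $g$ and $h$ define
\begin{equation}\label{eq:Phi}
\Phi(g,h)=u^{w(g)}\,y^{-n_g/2}\,\frac{\det(y-hY\,|\,L_g)}{\det(1-hY\,|\,L_g)},
\end{equation}
and put $\Phi(g,h)=0$ if $gh\ne hg$. The Koszul complex $(\Omega^\bullet(L_g),df^g\wedge)$ resolves $\Omega_g$, and its differential has degree $1$. The graded trace of $h$ on $\Omega^p(L_g)$ is $\tr\Lambda^p(hY|L_g)/\det(1-hY|L_g)$. Multiplying by $(-y)^{n_g-p}$ and summing over $p$, we find
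$$
\Phi(g,h)=(-1)^{n_g}u^{w(g)}\sum_\ell y^{\ell-n_g/2}\tr(h^*|\,\Omega_{g,\ell}).
$$
The average over $C(g)$ picks out the invariants, so
\begin{equation}\label{eq:avg}
E_g=\frac1{|C(g)|}\sum_{h\in\Gamma}\Phi(g,h).
\end{equation}
For diagonal groups this formula appears in \cite{EGT}.

\section{Dual pairs}\label{sec:dual}

A polynomial $f$ as above is {\em invertible} if $f=\sum_{i=1}^n\prod_{j=1}^n x_j^{M_{ij}}$ with $\det M\ne0$. By \cite{KS}, it is then a sum of {\em blocks} in disjoint sets of variables, each of the form
\begin{equation}\label{eq:block}
x_0x_1^{p_1}+x_1x_2^{p_2}+\cdots+x_{m-1}x_m^{p_m},
\end{equation}
where either $x_0=1$ (a {\em chain}) or $x_0=x_m$ (a {\em loop}). A block with $m=1$ is regarded as a chain. The monomial $x_{i-1}x_i^{p_i}$ gets the same number as the variable $x_i$. The {\em dual} polynomial $\wt f$ has the matrix $M^T$. Its blocks have the same form, with the order of the variables reversed. As in \cite{EG}, both $f$ and $\wt f$ are taken to be as in Section~\ref{sec:inv}.

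We write diagonal symmetries additively, so that a vector $\lambda$ stands for $\diag(\ee[\lambda_i])$. The groups of all diagonal symmetries of $f$ and $\wt f$ are
$$
G_f=M^{-1}\ZZ^n/\ZZ^n,\qquad G_{\wt f}=(M^T)^{-1}\ZZ^n/\ZZ^n .
$$
Both have order $|\det M|$, and $\langle\lambda,\wt\lambda\rangle=\ee[\wt\lambda^TM\lambda]$ is a perfect pairing between them. The {\em dual} $\wt G$ of a subgroup $G\subset G_f$ is its annihilator.

Let $S\subset S_n$ preserve $f$ and $G$. Its elements map blocks to blocks and respect the linear or cyclic order of their variables. (This could fail only for flips of loops with all $p_i=1$, which are excluded from the setting of \cite{EG-IMRN, EG}.) So the permutation matrices $\sigma\in S$ commute with $M$. Since $\sigma^T=\sigma^{-1}$, they also commute with $M^T$ and preserve $\wt G$. The {\em Berglund--H\"ubsch--Henningson--Takahashi dual} of $(f,G\rtimes S)$ is $(\wt f,\wt G\rtimes S)$. We write elements of $G_f\rtimes S$ as $\lambda\sigma$, so that $(\lambda\sigma)(\mu\tau)=(\lambda+\sigma\mu)\,\sigma\tau$. The group $S$ satisfies {\em PC} if $\dim(\CC^n)^T\equiv n \bmod 2$ for all subgroups $T\subset S$.

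\section{Symmetry of the invariants on levels}\label{sec:levels}

Let $\Gamma=G\rtimes S$ and $\sigma\in S$. The part of an invariant on the {\em level} $[\sigma]$ is obtained by keeping only the conjugacy classes of the elements $\lambda\sigma$, $\lambda\in G$. It is marked by the superscript $[\sigma]$.

\begin{theorem}\label{thm}
Suppose that $\dim(\CC^n)^{\langle\sigma,\tau\rangle}\equiv n\bmod 2$ for every $\tau\in C_S(\sigma)$. Then
\begin{align}
E^{[\sigma]}(f,G\rtimes S)(t,\ol t)&=(-1)^nE^{[\sigma]}(\wt f,\wt G\rtimes S)(t^{-1},\ol t),\label{eq:E}\\
\ol\zeta^{\orb,[\sigma]}_{f,G\rtimes S}(t)&=\Bigl(\ol\zeta^{\orb,[\sigma]}_{\wt f,\wt G\rtimes S}(t)\Bigr)^{(-1)^n},\label{eq:zeta}\\
\ol\chi^{\orb,[\sigma]}(V_f,G\rtimes S)&=(-1)^n\,\ol\chi^{\orb,[\sigma]}(V_{\wt f},\wt G\rtimes S).\label{eq:chi}
\end{align}
\end{theorem}

\begin{corollary}\label{cor}
If $S$ satisfies PC, these symmetries hold on all levels, and hence for the total invariants.
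\end{corollary}

\begin{remark}
The hypothesis holds whenever $C_S(\sigma)$ satisfies PC, which covers Theorems~1 and~2 of \cite{EG}. For $\sigma=1$ it says that $S\subset A_n$. This follows from Assumption~2) of \cite[Theorem~4]{EG}, so that theorem is covered too. Corollary~\ref{cor} contains Theorem~5 and Conjectures~1--3 of \cite{EG}. Equation~(\ref{eq:chi}) is printed there without bars, but the proof given there concerns the reduced characteristic. The unreduced version fails already for $f=x_1^2$.
\end{remark}

Fix commuting permutations $\sigma,\tau$ which commute with $M$. For pairs of vectors $z=(\lambda,\mu)$ and $\wt z=(\wt\lambda,\wt\mu)$ put
$$
W(z,\wt z)=\wt\mu^TM\tau\lambda-\wt\lambda^TM\sigma\mu .
$$
Then $\ee[W]$ is a perfect pairing between $G_f^2$ and $G_{\wt f}^2$. For $z\in G_f^2$ let $\Phi_f(z;u,y)=\Phi(\lambda\sigma,\mu\tau)$. Define $\Phi_{\wt f}$ on $G_{\wt f}^2$ likewise, using the weights of $\wt f$.

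\begin{proposition}\label{prop:F}
Let $r=\dim(\CC^n)^{\langle\sigma,\tau\rangle}$. For all $\wt z\in G_{\wt f}^2$,
\begin{equation}\label{eq:F}
\frac1{|G_f|}\sum_{z\in G_f^2}\Phi_f(z;u,y)\,\ee[W(z,\wt z)]=(-1)^r\,\Phi_{\wt f}(\wt z;y,u).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm}]
The class of $g$ has $|\Gamma|/|C(g)|$ elements, and all $|S|/|C_S(\sigma)|$ conjugates of $\sigma$ contribute equally. So (\ref{eq:avg}) gives
\begin{equation}\label{eq:level}
E^{[\sigma]}(f,G\rtimes S)=\frac1{|C_S(\sigma)|}\sum_{\tau\in C_S(\sigma)}\ \frac1{|G|}\sum_{\lambda,\mu\in G}\Phi(\lambda\sigma,\mu\tau).
\end{equation}
Fix $\tau$ and sum (\ref{eq:F}) over $\wt z\in\wt G^2$. The sum of the $\ee[W(z,\wt z)]$ is $|\wt G|^2$ for $z\in G^2$ and $0$ otherwise. Since $|G|\,|\wt G|=|G_f|$, we get
$$
\frac1{|G|}\sum_{z\in G^2}\Phi_f(z;u,y)=\frac{(-1)^r}{|\wt G|}\sum_{\wt z\in\wt G^2}\Phi_{\wt f}(\wt z;y,u).
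$$
By hypothesis $(-1)^r=(-1)^n$, and (\ref{eq:E}) follows from (\ref{eq:level}). Setting $t=1$ in (\ref{eq:E}) and using (\ref{eq:spec}), we obtain (\ref{eq:zeta}) and (\ref{eq:chi}).
\end{proof}

\section{Chains and loops}\label{sec:block}

Formula (\ref{eq:exp}) below is a generating function form of the correspondence between monomials and dual symmetries in \cite{Kreuzer, Krawitz, EGT}. We derive it by summing geometric progressions.

\begin{lemma}\label{lem}
Proposition~\ref{prop:F} holds if $f$ is a single block (\ref{eq:block}) and $\sigma=\tau=1$.
\end{lemma}

\begin{proof}
Call the sets $I_j=\{1,\ldots,j\}$ {\em closed}, where $0\le j\le m$ for a chain and $j\in\{0,m\}$ for a loop. Represent $\alpha\in G_f$ and $\wt\alpha\in G_{\wt f}$ by vectors in $[0,1)^m$. The conditions defining the two groups are
$$
\alpha_{i-1}+p_i\alpha_i\in\ZZ,\qquad
k_i:=(M^T\wt\alpha)_i=p_i\wt\alpha_i+\wt\alpha_{i+1}\in\ZZ,
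$$
with $\alpha_0=\wt\alpha_{m+1}=0$ for a chain and indices modulo $m$ for a loop. They show that the zero set of $\alpha$ and the support of $\wt\alpha$ are closed.

Let $c(\alpha,\wt\alpha)$ be the sum of $(-1)^{|I|}$ over the closed sets $I$ such that $\alpha$ vanishes on $I$ and $\wt\alpha$ vanishes outside $I$. We claim that, for $\alpha,\beta\in G_f$,
\begin{equation}\label{eq:exp}
\Phi(\alpha,\beta)=\sum_{\wt\alpha\in G_{\wt f}}c(\alpha,\wt\alpha)\,u^{w(\alpha)}y^{w(\wt\alpha)}\langle\beta,\wt\alpha\rangle .
\end{equation}
Granting this, orthogonality of characters turns the left side of (\ref{eq:F}) at $\wt z=(\wt\alpha,\wt\beta)$ into
$$
\sum_{\alpha\in G_f} c(\alpha,\wt\alpha)\,u^{w(\alpha)}y^{w(\wt\alpha)}\langle\alpha,\wt\beta\rangle .
$$
The closed sets for $\wt f$ are the complements of those for $f$, so exchanging $f$ and $\wt f$ multiplies $c$ by $(-1)^m$. By (\ref{eq:exp}) for $\wt f$, the last sum is therefore $(-1)^m\Phi_{\wt f}(\wt z;y,u)$, as required.

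To prove (\ref{eq:exp}), substitute $x_i=\ee[\beta_i]\,y^{q_i}$. Every monomial of $f$ then takes the value $y$, whence
\begin{equation}\label{eq:geom}
x_i+x_i^2+\cdots+x_i^{p_i}=\frac{x_i}{x_{i-1}}\cdot\frac{x_{i-1}-y}{1-x_i}.
\end{equation}
Moreover, $x^k=\langle\beta,\wt\alpha\rangle\,y^{\age(\wt\alpha)}$ for $k=M^T\wt\alpha$. Put
$$
P_j=y^{-j/2}\prod_{i=1}^j\frac{y-x_i}{1-x_i},\qquad
R_j=\sum y^{w(\wt\alpha)}\langle\beta,\wt\alpha\rangle=y^{-j/2}\sum x^k,
$$
where the sums run over the $\wt\alpha$ with support $I_j$. In particular $P_0=R_0=1$. If the zero set of $\alpha$ is $I_j$, then $\Phi(\alpha,\beta)=u^{w(\alpha)}P_j$. So (\ref{eq:exp}) amounts to
\begin{align*}
(-1)^jP_j&=R_j+R_{j-2}+R_{j-4}+\cdots&&\text{for a chain},\\
(-1)^mP_m&=R_m+1+(-1)^m&&\text{for a loop}.
\end{align*}

{\em Chain.} Let $j\ge1$. Solving successively for $\wt\alpha_m,\ldots,\wt\alpha_1$, we see that the $\wt\alpha$ with support $I_j$ correspond to the integer vectors $k$ with $k_i=0$ for $i>j$, $1\le k_j\le p_j-1$, and $1\le k_i\le p_i$ for $i<j$. By (\ref{eq:geom}),
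$$
R_j=y^{-j/2}\,\frac{x_{j-1}x_j-y}{1-x_j}\,\prod_{i=1}^{j-1}\frac{x_{i-1}-y}{1-x_i}.
$$
As $x_0=1$, this gives $R_1=-P_1$ and, for $j\ge2$,
$$
(-1)^jR_j=P_{j-2}\,\frac{(1-y)(x_{j-1}x_j-y)}{y(1-x_{j-1})(1-x_j)}=P_j-P_{j-2}.
$$
The last step is the identity $(1-y)(xx'-y)=(y-x)(y-x')-y(1-x)(1-x')$. The formula for a chain follows by telescoping.

{\em Loop.} By (\ref{eq:geom}), $(-1)^mP_m=y^{-m/2}\sum x^k$, where $k$ runs over the box $1\le k_i\le p_i$. The non-zero $\wt\alpha$ lie in $(0,1)^m$, so they give distinct points $M^T\wt\alpha$ of this box. Their number is $|\det M|-1=p_1\cdots p_m-(-1)^m-1$. For odd $m$ they fill the box. For even $m$ they miss two points, namely $M^T(1,0,\ldots,1,0)^T$ and $M^T(0,1,\ldots,0,1)^T$, and $x^k=y^{m/2}$ at both. This is the formula for a loop.
\end{proof}

\section{Commuting permutations}\label{sec:perm}

\begin{proof}[Proof of Proposition~\ref{prop:F}]
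Let $A=\langle\sigma,\tau\rangle$. Both sides of (\ref{eq:F}) are multiplicative for sums of polynomials in disjoint $A$-invariant sets of variables. We may thus assume that $A$ is transitive on the blocks. An element of $A$ fixing one variable fixes its block pointwise and, since $A$ is abelian, all other blocks too. So $A$ acts freely on the variables, with $r$ orbits. Let $a$ be the order of $\sigma$, let $d=|A|/a$, and choose $b\ge0$ with $\sigma^b\tau^d=1$.

Identify $A$-invariant vectors with vectors having one coordinate for each orbit. The restriction of $f/|A|$ to them is a single block $f_A$ in $r$ variables, with the same weights: it is a block of $f$, or the quotient of a loop by rotations. Its matrix $M_A$ is the restriction of $M$ to invariant vectors, so $G_{f_A}=(G_f)^A$. For invariant vectors one has $\wt v^TMv=ad\cdot\wt v^TM_Av$. Hence the block $\wt f_A$ obtained from $\wt f$ has the matrix $M_A^T$. Let $\Phi_{f_A}$, $\Phi_{\wt f_A}$, and $W_A$ refer to these dual blocks with trivial permutations.

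Define
$$
\partial v=\bigl((1-\sigma)v,\,(1-\tau)v\bigr),\qquad
\delta(\lambda,\mu)=(1-\tau)\lambda-(1-\sigma)\mu .
$$
The elements $g=\lambda\sigma$ and $h=\mu\tau$ commute exactly when $z=(\lambda,\mu)$ lies in $Z=\ker(\delta\colon G_f^2\to G_f)$. This group contains $B=\partial G_f$. For $z\in Z$, the elements $\alpha=g^a$ and $\beta=g^bh^d$ are diagonal and commute with $g$ and $h$, so they are $A$-invariant. This defines a map
$$
\pi\colon Z\to G_{f_A}^2,\qquad \pi z=(\alpha,\beta).
$$
Define $\wt Z$, $\wt B$, and $\pi\wt z=(\wt\alpha,\wt\beta)$ in the same way for $\wt f$.

\smallskip
{\em Step 1: $\Phi_f(z;u,y)=\Phi_{f_A}(\pi z;u^d,y^d)$ for $z\in Z$, and likewise for $\wt f$.}
The $i$-th orbit of $A$ consists of $d$ cycles of $\sigma$. On the coordinate subspace of each cycle, $g$ has the eigenvalues $\ee[(\alpha_i+k)/a]$, $0\le k<a$, where $0\le\alpha_i<1$. If $\alpha_i\ne0$, the cycle contributes $\alpha_i-\frac12$ to $w(g)$ and nothing to $L_g$. If $\alpha_i=0$, it contributes $0$ to $w(g)$ and a line to $L_g$. In that case $h$ permutes the $d$ lines cyclically, and $h^d$ acts on them as $\ee[\beta_i]$. So the orbit contributes to (\ref{eq:Phi}) the factor
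$$
u^{d(\alpha_i-1/2)}\qquad\text{or}\qquad
y^{-d/2}\,\frac{y^d-\ee[\beta_i]\,y^{dq_i}}{1-\ee[\beta_i]\,y^{dq_i}},
$$
respectively. This is the factor of the $i$-th variable in $\Phi_{f_A}(\pi z;u^d,y^d)$.

\smallskip
{\em Step 2: $\ee[W(z,\wt z)]=\ee[W_A(\pi z,\pi\wt z)]$ for $z\in Z$ and $\wt z\in\wt Z$.}
(This is a discrete form of Riemann's bilinear relation on a torus.) Since $\sigma^T=\sigma^{-1}$ and $\tau^T=\tau^{-1}$, arbitrary vectors satisfy
\begin{equation}\label{eq:adj}
W(\partial v,\wt z)=(\delta\wt z)^TM\sigma\tau v,\qquad
W(z,\partial\wt v)=-\wt v^TM\,\delta z .
\end{equation}
Lift $z\in Z$ to a pair of vectors in $\QQ^n$. The integer vector $\delta z$ has coordinate sum zero on each orbit, so it lies in $(1-\tau)\ZZ^n+(1-\sigma)\ZZ^n$. We can therefore choose the lift with $\delta z=0$. On a joint eigenspace of $(\sigma,\tau)$ with eigenvalues other than $(1,1)$, the kernel of $\delta$ is the image of $\partial$. Hence $z=z_0+\partial v$, where $z_0=(\lambda_0,\mu_0)$ is $A$-invariant and $v\in\CC^n$. The diagonal part of $g^ih^j$ is
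$$
(1+\cdots+\sigma^{i-1})\lambda+\sigma^i(1+\cdots+\tau^{j-1})\mu
=i\lambda_0+j\mu_0+(1-\sigma^i\tau^j)v .
$$
Thus $\alpha=a\lambda_0$ and $\beta=b\lambda_0+d\mu_0$. In particular, $\pi$ is a homomorphism vanishing on $B$. Treating $\wt z$ in the same way and using (\ref{eq:adj}), we get
$$
W(z,\wt z)=W(z_0,\wt z_0)
=ad\,\bigl(\wt\mu_0^TM_A\lambda_0-\wt\lambda_0^TM_A\mu_0\bigr)
=\wt\beta^TM_A\alpha-\wt\alpha^TM_A\beta ,
$$
which is $W_A(\pi z,\pi\wt z)$.

\smallskip
{\em Step 3: $\pi$ induces an isomorphism $Z/B\cong G_{f_A}^2$.}
By (\ref{eq:adj}), $\wt Z=B^\perp$ and $Z=\wt B^\perp$ for the pairing $\ee[W]$. Step~2 then gives $\ker\pi\subset\wt Z^\perp=B$. The kernel of $\partial$ on $G_f$ is $G_{f_A}$, and similarly for $\wt f$, so $|B|=|\wt B|=|G_f|/|G_{f_A}|$. Consequently $|Z/B|=|G_f|^2/(|B|\,|\wt B|)=|G_{f_A}|^2$, and $\pi$ is onto.

\smallskip
Now $\Phi_f$ vanishes outside $Z$ and, by Step~1, is constant on the cosets of $B$. So both sides of (\ref{eq:F}) vanish unless $\wt z\in B^\perp=\wt Z$. For $\wt z\in\wt Z$, the three steps turn the left side into
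$$
\frac1{|G_{f_A}|}\sum_{z'\in G_{f_A}^2}\Phi_{f_A}(z';u^d,y^d)\,\ee[W_A(z',\pi\wt z)].
$$
By Lemma~\ref{lem} this equals $(-1)^r\Phi_{\wt f_A}(\pi\wt z;y^d,u^d)$, which is $(-1)^r\Phi_{\wt f}(\wt z;y,u)$ by Step~1.
\end{proof}

\section{Example}\label{sec:ex}

Take $f=x_1^3x_2+x_2^5x_3+x_3^3x_4+x_4^5x_1$, $S=\langle s\rangle$ with $s=(13)(24)$, $G=\ZZ_8$, and $\wt G=\ZZ_{28}$, as in \cite[Section~7]{EG}. On both $G_f$ and $G_{\wt f}$, which are cyclic of order $224$, the permutation $s$ acts as multiplication by $15$.

On the level $[s]$, the terms $\tau=1$ and $\tau=s$ of (\ref{eq:level}) agree, because $\Phi(g,gh)=\Phi(g,h)$. For $\tau=1$ we have $(a,b,d)=(2,0,1)$, $f_A=x_1^3x_2+x_2^5x_1$, $G_{f_A}=\ZZ_{14}$, and $\pi(\lambda,\mu)=(16\lambda,\mu)$. The map $\pi$ sends $Z\cap G^2$ onto $\{0\}\times\ZZ_2$ with fibres of size $8$, and $\wt Z\cap\wt G^2$ onto $\ZZ_7\times\ZZ_{14}$ with fibres of size $4$. On the elements of order $7$, the function $w$ takes the values $\pm\frac17,\pm\frac27,\pm\frac47$. So (\ref{eq:exp}) yields
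$$
E^{[s]}(f,G\rtimes S)=2\bigl(y^{-4/7}+y^{-2/7}+y^{-1/7}+2+y^{1/7}+y^{2/7}+y^{4/7}\bigr),
$$
and the same expression in $u$ for the dual pair. This agrees with the count of monomials and conjugacy classes in \cite{EG}.

\end{document}
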